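\documentclass[12pt]{article}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{remark}[1][Remark]
  {\medbreak\noindent\textbf{#1\enspace}}{\par\medbreak}
\newenvironment{proof}[1][Proof]
  {\medbreak\noindent\emph{#1:\enspace}}{\hfill$\dashv$\par\medbreak}

\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{$\Sigma^1_3$ Facts from Partial Indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract} Assuming that $0^\#$ exists, Friedman found true $\Sigma^1_3$
sentences $\varphi_n$ such that an inner model without $0^\#$ can force any one
of them but cannot satisfy them all. We prove this without square sequences.
Our $n$th sentence implies that each inaccessible has a CUB subset whose
inaccessible members are indiscernible in $L$ for $(n+1)$-tuples. Intersecting
these CUB sets yields $0^\#$, and each can be added by a highly closed forcing.
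Over $L[R]$ we construct the generics inside $L[R,0^\#]$.
\vspace{2ex}

\noindent
If $0^\#$ exists, then an inner model which omits it is wrong about some
$\Sigma^1_3$ sentence. Friedman~\cite{F99a} showed that it is even wrong about
one that it can force. We give a simpler proof of this. Our background theory is
Morse--Kelley, and inner models satisfy ZFC. Generic extensions are by definable,
tame (ZFC-preserving) class forcing. Clause (b) below is a statement about what
can be forced, while the final clause asserts that generics exist.

\begin{theorem}[Friedman]\label{main}
Suppose that $0^\#$ exists. Then there are true $\Sigma^1_3$ sentences
$\varphi_n$, $n\in\omega$, such that for every inner model $M$ not containing
$0^\#$:
\begin{enumerate}
\item At least one $\varphi_n$ fails in $M$.
\item Each $\varphi_n$ holds in a generic extension of $M$.
\end{enumerate}
When $M=L[R]$ for a real $R$, the extensions in (b) can be found among the inner
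models of $L[R,0^\#]$.
\end{theorem}

The original proof partitions the $L$-singular ordinals by iterating a global
$\square$-sequence. An inductive analysis of closed sets then shows that finitely
many pieces can be made nonstationary by a distributive forcing, and a cardinal
collapse prepares the model for coding. We replace these steps by approximating
the indiscernibles themselves, one arity at a time. (The partition theorem of
\cite{F99a} is neither used nor reproved.) Like Friedman, we quote the Covering
Theorem, and Jensen coding with David's trick.

Several ingredients have precedents in Friedman's work. Indiscernibility for
$k$-tuples on a CUB set appears in \cite{F84}, and CUB sets are used to kill
false guesses at indiscernibles in \cite{F90}. That $M$ has Mahlo cardinals is
shown, under GCH, in \cite{F02}. Building reverse Easton generics by induction
along the indiscernibles is a method of Solovay; see Chapter~3 of \cite{F00}.

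``Inaccessible'' means strongly inaccessible. Call $h\subseteq\kappa$
\emph{$n$-homogeneous} if all increasing $(n+1)$-tuples from $h$ satisfy the same
formulas in $L_\kappa$. Let $\sigma_n$ be the sentence:
\begin{quote}
Every inaccessible $\kappa$ has a CUB subset whose inaccessible members form an
$n$-homogeneous subset of $\kappa$.
\end{quote}
This sentence is \emph{persistent}: it passes from an inner model to any larger
one, since the larger model has no new inaccessibles. It is also \emph{local}: it
holds in a model of ZFC iff it holds in every $H_\nu$ of that model.
Theorem~\ref{main} will follow by coding from its analogue for the $\sigma_n$.

\begin{theorem}\label{sigma}
Suppose that $0^\#$ exists and $M$ is an inner model not containing it.
\begin{enumerate}
\item At least one $\sigma_n$ fails in $M$.
\item For each $n$, some tame $M$-definable forcing $P$ adds no reals and forces
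$\sigma_n$.
\item If $M=L[R]$ for a real $R$, then $R^\#\in L[R,0^\#]$, and $P$ has a generic
$G$, definable in $L[R^\#]$, such that the Silver indiscernibles of $L[R]$ are
indiscernibles for $\langle M[G],G\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Covering Theorem in $M$, singular cardinals of $M$ are singular in $L$.
Since the uncountable cardinals of $V$ are regular in $L$,
\[
  \mbox{every uncountable cardinal of $V$ is regular in $M$.} \eqno(*)
\]

(a) By $(*)$, the $\beth_\lambda$ of $V$ is inaccessible in $M$ for each limit
$\lambda$. Let $\kappa=\beth_{\omega_1}$. If all the $\sigma_n$ hold in $M$,
choose in $M$ CUB sets $C_n\subseteq\kappa$ witnessing this, and let $X\in M$ be
the set of $M$-inaccessibles in $\bigcap_n C_n$. Then $X$ is a set of
indiscernibles for $L_\kappa$. It is uncountable, because it contains
$\beth_\lambda$ for CUB-many $\lambda<\omega_1$. But an uncountable set of
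indiscernibles for a limit level of $L$ yields $0^\#$ (Chapter~18 of \cite{J03}).
So $0^\#\in M$, a contradiction.

\medbreak
(b) For $\kappa$ inaccessible and $h\subseteq\kappa$, let $Q(\kappa,h)$ consist
of the closed bounded $c\subseteq\kappa$ whose inaccessible members lie in $h$,
ordered by end extension. For infinite $\nu<\kappa$, the conditions with
$\max c>\nu$ form a dense set closed under descending sequences of length
$\le\nu$, because a new supremum is singular and may be added. Let $Q(\kappa)$
first select an $n$-homogeneous $h\subseteq\kappa$ and then force with
$Q(\kappa,h)$. Thus $Q(\kappa)$ is ${<}\kappa$-strategically closed.

Let $P$ be the reverse Easton iteration which uses $Q(\kappa)$ at each Mahlo
cardinal $\kappa$ of $M$. We use the standard facts about such iterations
(\cite{C10}, \cite{F00}). For Mahlo $\kappa$, the forcing $P_\kappa$ below stage
$\kappa$ is a $\kappa$-cc direct limit of size $\le\kappa$ and leaves $\kappa$
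inaccessible. For every infinite $\nu$, the iteration after stage $\nu$ is
${\le}\nu$-strategically closed. Hence $P$ is tame and adds no reals.

Suppose that $\kappa$ is inaccessible in the extension. If it is Mahlo in $M$,
the CUB set added at stage $\kappa$ is as required by $\sigma_n$. Otherwise $M$
already has a CUB subset of $\kappa$ with no inaccessible members.

\medbreak
(c) Apply $(*)$ with $L[R,0^\#]$ in place of $V$. The $\aleph_\omega$ of this
model is regular in $L[R]$, so by the Covering Theorem relative to $R$ the model
contains $R^\#$.

Let $I$ be the class of Silver indiscernibles of $M=L[R]$. For $i\in I$, write
$i=i_0<i_1<\cdots$ for the consecutive elements of $I$ starting at $i$.
Definitions in $M$ may mention $R$. Recall that every element of $M$ is definable
from finitely many members of $I$. Each $i\in I$ is Mahlo in $M$,
$L_i[R]\prec M$, and the members of $I\setminus i$ are indiscernible over
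parameters from $L_i[R]$. Every order-preserving $\pi:I\to I$ extends to an
elementary $\pi:M\to M$, which we call a \emph{shift}. A shift that is the
identity on $I\cap i$ is the identity on $L_i[R]$.

The first lemma tells us which set to select at a stage in $I$.

\begin{lemma}\label{H}
There is a class $H\supseteq I$ such that for $i\in I$, the set $h_i=H\cap i$ is
$n$-homogeneous and is definable in $M$ from $i_0,\dots,i_{n+1}$, uniformly in
$i$. Moreover $\pi(h_i)=h_{\pi(i)}$ for every shift $\pi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{H}]
Given $\alpha$, take $j_0<\cdots<j_{n+1}$ in $I$ above $\alpha$. Put $\alpha$
into $H$ iff
\[
  (\alpha,j_1,\dots,j_n)\quad\mbox{and}\quad(j_0,j_1,\dots,j_n)
\]
satisfy the same formulas with ordinal parameters below $\alpha$ in
$L_{j_{n+1}}$, or equivalently in $L$. By indiscernibility, the choice of the
$j$'s is irrelevant and $I\subseteq H$. So one formula defines $h_i$ from any
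$n+2$ members of $I$ beginning with $i$, which also gives the claim about shifts.

Let $\alpha_0<\cdots<\alpha_n$ be in $h_i$. For each $k\le n$, the fact that
$\alpha_k\in H$ shows that
\[
  (\alpha_0,\dots,\alpha_{k-1},\alpha_k,i_{k+1},\dots,i_n)\quad\mbox{and}\quad
  (\alpha_0,\dots,\alpha_{k-1},i_k,i_{k+1},\dots,i_n)
\]
have the same type in $L$. So $(\alpha_0,\dots,\alpha_n)$ has the type of
$(i_0,\dots,i_n)$. As $L_i\prec L$, the set $h_i$ is $n$-homogeneous.
\end{proof}

For $i\in I$ let $B_i=P_i*\dot Q(i,h_i)$. Since $P_i$ is an $i$-cc direct limit,
we may take the conditions of $B_i$ to lie in $L_i[R]$. Every shift sends $B_i$
to $B_{\pi(i)}$. Using a shift which fixes $L_i[R]$ pointwise and sends $i$ to
$j$, we see that $B_i=B_j\cap L_i[R]$, with the same ordering, for $i<j$ in $I$.

\begin{lemma}\label{G}
There is an increasing sequence of $M$-generic filters $G_i\subseteq B_i$,
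$i\in I$, definable in $L[R^\#]$, such that $\pi[G_i]\subseteq G_{\pi(i)}$ for
every shift $\pi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{G}]
For $i=\min I$, the subsets of $B_i$ in $M$ form a countable set in $L[R^\#]$.
Choose any generic $G_i$ there.

If $j$ is a limit point of $I$, let $G_j=\bigcup_{i\in I\cap j}G_i$. Suppose that
$D\in M$ is dense in $B_j$. Choose $i\in I\cap j$ above those indiscernibles below
$j$ that are used to define $D$. Then $D=\pi(\bar D)$ for some $\bar D$ and some
shift $\pi$ which fixes $L_i[R]$ pointwise and sends $i$ to $j$. As $\bar D$ is
dense in $B_i$, it contains some $b\in G_i$, and $b=\pi(b)\in D$. So $G_j$ is
generic.

Now suppose that $G_i$ is given and $j=i_1$. Below the selection of $h_i$ at stage
$i$, factor $B_j$ as $B_i*\dot T$, where $\dot T$ is forced to be
${\le}i$-distributive. Let $\dot C$ name the CUB subset of $i$ added by $B_i$.
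Since $i\in H$, the set $\dot C\cup\{i\}$ is forced to be a condition in
$Q(j,h_j)$. Let $\dot t_0$ name the element of $\dot T$ which has this as its
last coordinate and is trivial elsewhere.

For $m\ge1$ let $X_m$ be the Skolem hull of $i\cup\{R,i_0,\dots,i_m\}$ in
$L_{i_{m+1}}[R]$. It belongs to $M$ and has size $i$ there. So we can let
$\dot t_m$ be the $M$-least name forced to extend $\dot t_{m-1}$ and to lie in
every open dense subset of $\dot T$ with a name in $X_m$. The union of the $X_m$
includes $L_{i_2}[R]$, and hence contains names for all subsets of $\dot T$.
Therefore $G_i$ and the conditions $(1,\dot t_m)$ generate a generic filter $G_j$
on $B_i*\dot T$, that is, on $B_j$.

Write $b_m(i)$ for the $M$-least condition of $B_j$ corresponding to
$(1,\dot t_m)$. The condition $b_0(i)$ makes $\dot C$ the part below $i$ of the
CUB set added to $j$. So below $b_0(i)$, a condition $a\in B_i$ has the same
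meaning whether it is read as an element of $B_j$ or as $(a,1)\in B_i*\dot T$.
Thus $G_i\subseteq G_j$, and each $b\in G_j$ is forced into the generic by the
conjunction of some $a\in G_i$ with some $b_m(i)$.

It remains to check that $\pi[G_j]\subseteq G_{\pi(j)}$, by induction on $j$. If
$j=\min I$ then $\pi$ fixes $G_j$ pointwise, and the limit case is immediate. Let
$j=i_1$, and take $b$, $a$ and $m$ as above. The condition $b_m(i)$ is uniformly
definable from $i$ and finitely many of its successors in $I$. It lies in
$L_{i_1}[R]$, so by indiscernibility those successors may be replaced by any
members of $I$ above $i$. Hence $\pi(b_m(i))=b_m(\pi(i))\in G_{\pi(j)}$. Also
$\pi(a)\in G_{\pi(j)}$ by induction. By elementarity these two conditions force
$\pi(b)$ into the generic for $B_{\pi(j)}$, so $\pi(b)\in G_{\pi(j)}$.
\end{proof}

Let $G$ consist of the first coordinates of the conditions in $\bigcup_iG_i$. An
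$M$-definable dense subclass of $P$ has dense intersection with $P_i$ for large
$i\in I$, so $G$ is $P$-generic. Every shift maps $G$ into $G$, and therefore
lifts, by $\tau^G\mapsto\pi(\tau)^G$, to an elementary embedding of
$\langle M[G],G\rangle$ into itself. Any two increasing tuples from $I$ of equal
length can be shifted to a common tuple. So they have the same type in
$\langle M[G],G\rangle$.
\end{proof}

To pass from $\sigma_n$ to a $\Sigma^1_3$ sentence we quote David's trick
\cite{D82}, in the general form proved in \cite{F99b}. Say that
$A\subseteq{\rm ORD}$ is \emph{suitable} for a sentence $\sigma$ if
$\langle L[A],A\rangle$ satisfies ZFC $+$ ``$0^\#$ does not exist'' and, for each
infinite cardinal $\nu$ of $L[A]$, the set $L_\nu[A]$ equals $H_\nu^{L[A]}$ and
satisfies $\sigma$.

\begin{remark}[Fact]
\emph{For each sentence $\sigma$ there is a $\Pi^1_2$ formula $\psi$ such that:}
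\begin{itemize}
\item[(i)] \emph{If $\psi(x)$ holds and $0^\#\notin L[x]$, then some class
suitable for $\sigma$ is definable over $L[x]$.}
\item[(ii)] \emph{If $A$ is suitable for $\sigma$, then a tame,
cofinality-preserving, $\langle L[A],A\rangle$-definable forcing adds a real
satisfying $\psi$.}
\item[(iii)] \emph{If in addition $A\cap\omega=R$, $R^\#$ exists, and the Silver
indiscernibles of $L[R]$ are indiscernibles for $\langle L[A],A\rangle$, then this
forcing has a generic definable over $\langle L[A,R^\#],A\rangle$.}
\end{itemize}
\end{remark}

The proof in \cite{F99b} defines $\psi$ from $\sigma$ alone. Part (iii) is the
construction of coding generics from Theorem~0.2 of \cite{BJW}. It is stated in
\cite{F99b} for $0^\#$; as in \cite{F99a}, we use its relativization to a real.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\psi_n$ be the formula which the Fact provides for $\sigma_n$, and let
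$\varphi_n$ be $\exists x\,\psi_n(x)$.

If $\varphi_n$ holds in $M$, then by (i) and locality $\sigma_n$ holds in an inner
model of $M$. By persistence it holds in $M$. So (a) follows from
Theorem~\ref{sigma}(a).

For (b), first force $\sigma_n$ with $P$. Then make the usual preparation for
coding, the reverse Easton iteration adding a Cohen subset to each successor
cardinal. The result is a model $L[A]$ with $H_\nu=L_\nu[A]$ for all infinite
cardinals $\nu$, where $A$ is the join of the Cohen sets. No reals have been added
and $\sigma_n$ persists, so $A$ is suitable for $\sigma_n$. Now apply (ii).

If $M=L[R]$, take $G$ from Theorem~\ref{sigma}(c) and omit the preparation.
Instead let $A\cap\omega=R$, and for each Mahlo $\kappa$ of $M$ let
$A\cap[\kappa,\kappa+\kappa)$ code the two subsets of $\kappa$ chosen at stage
$\kappa$. Then $L[A]=M[G]$. For $\nu$ an infinite cardinal of $M[G]$, each subset
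of $\nu$ in $M[G]$ is added by the end of stage $\nu$. So it lies in
$L[A\cap(\nu+\nu)]$, and by condensation in $L_{\nu^+}[A]$. Thus $A$ is suitable
for $\sigma_n$. It is definable in $\langle M[G],G\rangle$ from $R$, so (iii)
applies. We obtain a generic extension of $M$ which satisfies $\varphi_n$ and is
an inner model of $L[R^\#]\subseteq L[R,0^\#]$.

Finally, the case $M=L$ shows that $\varphi_n$ holds in an inner model. It is
therefore true, by Shoenfield absoluteness.
\end{proof}

\begin{remark}
We proved Theorem~\ref{sigma}(c) in full because the corresponding step in the
arXiv version of \cite{F99a} does not work as stated. There the $L$-singulars are
split into $\omega$ pieces, and the forcing adds a CUB class $C$ avoiding the first
$k$ pieces, with initial segments in $M$. A generic is said to exist in
$L[R,0^\#]$. But take $M=L$. A CUB class definable in $L[0^\#]$ has a Silver
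indiscernible $i$ as a limit point, and then $C\cap i\in L$ is CUB in $i$. In $L$
one of the pieces is stationary in $i$, and the first such piece does not depend on
$i$. So for large $k$ there is no such generic. Our iteration avoids this
obstacle by adding a new CUB set at each indiscernible.
\end{remark}

\begin{remark}
Friedman~\cite{F99a} asks whether the extensions in Theorem~\ref{main}(b) can
preserve cofinalities when $M$ satisfies GCH. For the present sentences they do.
Indeed, for regular $\nu$ the part of $P$ up to and including stage $\nu$ has size
at most $\nu$, once the selection at $\nu$ is made, and the rest is
${\le}\nu$-distributive. So $P$ preserves cofinalities and GCH. The same holds for
the Cohen preparation, and the coding preserves cofinalities by (ii).
\end{remark}

\end{document}
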